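\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\Pee}{\mathcal P}
\newcommand{\See}{\mathcal S}
\newcommand{\Wee}{\mathcal W}
\newcommand{\Fee}{\mathcal F}
\newcommand{\Kee}{\mathcal K}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Complete subalgebras of Cohen algebras]{Complete subalgebras of Cohen algebras and I-favorable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
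We give an internal characterization of the complete subalgebras of Cohen algebras, or equivalently of the skeletal images of absolutes of Cantor cubes. On the way we show that every I-favorable continuous image of a supercompact space is co-absolute with a dyadic space. We also show that every ccc complete Boolean algebra with a finitary action of the symmetric group of an uncountable set embeds completely into a Cohen algebra. In particular, $F(D^\tau)$ is a skeletal image of the absolute of a Cantor cube for every normal functor $F$.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the question which I-favorable spaces come from Cantor cubes. All spaces are non-empty, compact and Hausdorff. We write $\RO(X)$ for the algebra of regular open subsets of $X$. Its Stone space is the \textit{absolute} of $X$, and spaces with homeomorphic absolutes are \textit{co-absolute}. A continuous surjection is \textit{skeletal} if the image of each non-empty open set has non-empty interior. Let $D^\tau$ be the Cantor cube and let $\C_\tau=\RO(D^\tau)$. As in \cite{ks}, a Boolean algebra is \textit{Cohen} if its completion is a product of at most countably many algebras $\C_\tau$, each $\tau$ being infinite or $0$. We call $X$ \textit{skeletally dyadic} if it is a skeletal image of the absolute of some $D^\tau$. This means that $\RO(X)$ is isomorphic to a complete subalgebra of some $\C_\tau$, that is, to a subforcing of Cohen forcing.

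A reflexive and symmetric relation $\sim$ on a $\pi$-base $\Pee$ will be called a \textit{Noetherian linkage} if it satisfies the following conditions.
\begin{itemize}
\item[(L1)] \textit{If $U\sim V$, then $U\cap V\neq\emptyset$.}
\item[(L2)] \textit{If $U_1,\ldots,U_k\in\Pee$ are pairwise related and $\Wee$ is a family of open sets with dense union, then some $U\in\Pee$ is related to every $U_i$ and is contained in a member of $\Wee$.}
\item[(L3)] \textit{$\Pee=\bigcup\{\Pee_n:n\in\omega\}$, where for no $n$ are there infinite sequences $U_i\in\Pee_n$ and $V_i\in\Pee$ such that $U_i\sim V_i$ for all $i$ and $U_j\not\sim V_i$ for all $i<j$.}
\end{itemize}
Taking $V_i=U_i$, one sees that (L3) strengthens the $\sigma$-finite chain condition of Horn and Tarski. The main result is Theorem \ref{main}: \textit{a space is skeletally dyadic exactly when one of its $\pi$-bases carries a Noetherian linkage}. It holds in ZFC, for all weights. The proof rests on Theorem \ref{cohen}, which says that the Cohen algebras are the I-favorable algebras with a weak Helly property. Theorem \ref{sym} shows that the class is large: it contains every ccc algebra which is built symmetrically from the finite subsets of an uncountable set. Two examples at the end show the limits of these results.

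The open-open game and I-favorable spaces are due to P. Daniels, K. Kunen and H. Zhou \cite{dkz}. A. Kucharski and Sz. Plewik \cite{kp} identified these spaces with the limits of $\sigma$-complete inverse systems of metrizable spaces with skeletal bonding maps. Thus they generalize the openly generated spaces of E. V. Shchepin \cite{s81}, for which the bonding maps are open. Question 1.13 of \cite{dkz} asks whether each I-favorable space is co-absolute with a dyadic one. In general the answer is negative, see \cite{v14}. By Theorem \ref{cohen} it is positive for all continuous images of supercompact spaces. That theorem contains L. B. Shapiro's theorem \cite{sh86,sh87} that $\RO(X)$ is Cohen for every dyadic $X$. The closest earlier result is V. Valov's \cite[Proposition 3.2]{v09}: an openly generated space with a binary closed subbase is Dugundji.

In Boolean terms I-favorable means semi-Cohen, see \cite{bjz,hs}. Cohen algebras have several internal descriptions, see \cite{kop,ks,bjz,mil,kkt}. Their complete subalgebras lie strictly between the Cohen and the semi-Cohen algebras. S. Koppelberg and S. Shelah \cite{ks} found one which is not Cohen. J. Zapletal \cite{zap}, answering a question of T. Jech, found a semi-Cohen algebra which embeds completely into no Cohen algebra, and \cite[Theorem 5.2]{bjz} gives such an algebra of density $\aleph_2$. We know of no earlier internal description of the intermediate class. The embeddings in \cite{ks,zap} are made by hand for forcings which add eventually different reals. They use one common Cohen real and one Cohen real for each index. The proof of Theorem \ref{sym} combines this idea with the duplication of points by which F. Petrov and A. Vershik \cite{pv}, and N. Ackerman, C. Freer and R. Patel \cite{afp}, construct invariant measures.

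\section{Regular subalgebras and skeletal maps}
A skeletal map $f:Z\to X$ induces the complete embedding $U\mapsto\Int\cl f^{-1}(U)$ of $\RO(X)$ into $\RO(Z)$. Conversely, a complete embedding $\RO(X)\to\RO(Z)$ is dual to an open surjection between the absolutes, and the natural map of the absolute of $X$ onto $X$ is skeletal. These standard facts give the translation used in the introduction. For infinite $\tau$ the algebra $\C_\tau$ is isomorphic to each of its non-trivial relative algebras and to its own finite and countable powers. Hence every complete Cohen algebra embeds completely into some $\C_\tau$.

Let $\B^+$ be the set of non-zero elements of an algebra $\B$. Two elements \textit{meet} if their meet is non-zero. Let $A$ be a subalgebra of $\B$ and let $b\in\B^+$. An element $r\in A^+$ is a \textit{reduct} of $b$ in $A$ if every $x\in A^+$ below $r$ meets $b$. The subalgebra $A$ is regular if and only if each $b\in\B^+$ has a reduct in $A$, see \cite[Lemma 2.2]{bjz}.

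For a poset $P$ we denote its Boolean completion by $\RO(P)$, and the element determined by $p\in P$ by $[p]$. Thus $\C_\tau=\RO(\Fn(\tau,2))$, where $\Fn(J,L)$ is the set of finite partial functions from $J$ to $L$ ordered by reverse inclusion. Each element of $\C_\tau$ depends on countably many coordinates. The next lemma is a form of a standard fact about forcing.

\begin{lemma}\label{proj}
Let $\B$ be a complete algebra and let $h:P\to\B^+$ be an order preserving map with dense range. Suppose that for every $p\in P$ and every maximal antichain $W\subseteq\B$ there are $q\le p$ and $w\in W$ with $h(q)\le w$. Then $\B$ embeds completely into $\RO(P)$.
\end{lemma}
\begin{proof}
Put $e(b)=\bigvee\{[p]:h(p)\le b\}$. The map $e$ is monotone and sends disjoint elements to disjoint elements. Also, $\bigvee e[W]=1$ for every maximal antichain $W$. Hence $e(-b)=-e(b)$. If $b=\bigvee_i b_i$, choose a maximal antichain each member of which lies below $-b$ or below some $b_i$. It shows that $e(b)\le\bigvee_i e(b_i)$. So $e$ is a complete homomorphism. It is injective, since $h$ has dense range.
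\end{proof}

The hypothesis on antichains holds, in particular, if for all $p\in P$ and $0<b\le h(p)$ there is $q\le p$ with $h(q)\le b$.

Given a family $\Fee$ of finitary operations on a set $V$, constants included, we call a subset of $V$ \textit{closed} if it is closed under $\Fee$. The following decomposition goes back to R. O. Davies \cite{dav}. For its use with Boolean algebras compare D. Milovich \cite{mil}.

\begin{lemma}\label{davies}
If $\Fee$ is countable, then $V$ is the union of a sequence $\{M_\alpha:\alpha<\rho\}$ of countable closed sets such that each set $\bigcup\{M_\beta:\beta<\alpha\}$ is a union of finitely many closed sets.
\end{lemma}
\begin{proof}
Use induction on $\kappa=|V|$. The countable case is trivial. Otherwise enumerate $V$ in type $\kappa$, and let $A_\xi$ be the closure of the first $\xi$ elements. These sets form a continuous chain and have size less than $\kappa$. Concatenate the sequences which the inductive hypothesis gives for the sets $A_{\xi+1}$. The union of a proper initial segment consists of a set $A_\xi$ (omitted if $\xi=0$) and finitely many closed subsets of $A_{\xi+1}$.
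\end{proof}

We will apply the following theorem from \cite{kop}. It is also stated in the introduction of \cite{ks}.

\textbf{Theorem} [S. Koppelberg (1993)]. \textit{Let a Boolean algebra $\B$ be the union of a continuous well-ordered chain of subalgebras $\B_\alpha$. If $\B_0$ is countable, each $\B_\alpha$ is regular in $\B_{\alpha+1}$, and each $\B_{\alpha+1}$ is countably generated over $\B_\alpha$, then $\B$ is Cohen.} \qed

\section{Helly operators and the open-open game}
The open-open game on a complete algebra $\B$ has innings $n\in\omega$. Player I picks $a_n\in\B^+$, and Player II answers with a non-zero $b_n\le a_n$. Player I wins if $\bigvee_n b_n=1$. The algebra is \textit{I-favorable} if Player I has a winning strategy. A space $X$ is I-favorable precisely when $\RO(X)$ is.

A \textit{Helly operator} on $\B$ is a map $b\mapsto b^\flat$ from $\B^+$ to $\B^+$ such that $b^\flat\le b$ and
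$$ b_1\wedge\ldots\wedge b_n\neq0\quad\mbox{whenever } b_1^\flat,\ldots,b_n^\flat\mbox{ meet pairwise.}$$
A space is \textit{supercompact} if it has a closed subbase which is \textit{binary}: every subfamily whose members intersect pairwise has a common point. Cantor cubes are supercompact.

\begin{lemma}\label{super}
If $X$ is a continuous image of a supercompact space, then $\RO(X)$ has a Helly operator.
\end{lemma}
\begin{proof}
Let $f:Y\to X$ be a continuous surjection and let $\See$ be a binary closed subbase for $Y$. We may assume that $Y\in\See$ and that $\See$ is closed under finite intersections. Take a minimal closed set $Z\subseteq Y$ with $f[Z]=X$. For $S\in\See$ put $S^*=\Int f[S\cap Z]\in\RO(X)$.

If $W=S^*\cap T^*$ is non-empty, then $S\cap T\neq\emptyset$. Otherwise the set $O=(Z\cap f^{-1}(W))\setminus T$ is open in $Z$ and contains a point of $S$. But $f[Z\setminus O]\supseteq(X\setminus W)\cup f[T\cap Z]=X$, which contradicts the minimality of $Z$.

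Given a non-empty $U\in\RO(X)$, choose a non-empty open $V$ with $\cl V\subseteq U$. By compactness there are $S_1,\ldots,S_k\in\See$ with
$$f^{-1}(\cl V)\subseteq S_1\cup\ldots\cup S_k\subseteq f^{-1}(U).$$
The closed sets $f[S_i\cap Z]$ cover $V$, so $S_i^*\neq\emptyset$ for some $i$. Denote this $S_i$ by $S_U$ and put $U^\flat=S_U^*\subseteq U$. If $U_1^\flat,\ldots,U_n^\flat$ intersect pairwise, then so do $S_{U_1},\ldots,S_{U_n}$. The latter sets have a common point $y$, and $f(y)\in U_1\cap\ldots\cap U_n$.
\end{proof}

\begin{lemma}\label{join}
Let $A_1,\ldots,A_n$ be regular subalgebras of $\B$ which are closed under a Helly operator on $\B$. Then the subalgebra $A$ generated by $A_1\cup\ldots\cup A_n$ is regular.
\end{lemma}
\begin{proof}
Fix $u\in\B^+$. Successively choose a reduct $r_i$ of $u^\flat\wedge r_1\wedge\ldots\wedge r_{i-1}$ in $A_i$. Then $r=r_1\wedge\ldots\wedge r_n\in A^+$, and every element of $A_i^+$ below $r_i$ meets $u^\flat$. We show that $r$ is a reduct of $u$ in $A$.

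It is enough to consider a non-zero $x=a_1\wedge\ldots\wedge a_n$, where $a_i\in A_i$ and $a_i\le r_i$. Put $x_0=x$. Let $b_i$ be a reduct of $x_{i-1}$ in $A_i$, and let $x_i=x_{i-1}\wedge b_i^\flat$. We have $x_i\neq0$, since $b_i^\flat\in A_i^+$ lies below $b_i$. Also $b_i\le a_i$, since $b_i\wedge -a_i$ belongs to $A_i$ and does not meet $x_{i-1}$. The elements $b_i^\flat$ meet pairwise, because $x_n\neq0$. Each of them meets $u^\flat$, because $b_i^\flat\le r_i$. Therefore $0\neq u\wedge b_1\wedge\ldots\wedge b_n\le u\wedge x$.
\end{proof}

\begin{theorem}\label{cohen}
For a compact space $X$ the following are equivalent:
\begin{enumerate}
\item $\RO(X)$ is a Cohen algebra;
\item $X$ is co-absolute with a dyadic space;
\item $X$ is I-favorable and co-absolute with a continuous image of a supercompact space;
\item $X$ is I-favorable and $\RO(X)$ has a Helly operator.
\end{enumerate}
\end{theorem}
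\begin{proof}
Under (1), $X$ is co-absolute with a finite sum of Cantor cubes or with the one-point compactification of a countable sum of them. Such a space is an image of $(\omega+1)\times D^\tau$ for some $\tau$, which gives (2). Dyadic spaces are I-favorable by \cite[Theorem 1.11]{dkz}, so (2) implies (3). By Lemma \ref{super}, (3) implies (4).

Assume (4) and put $\B=\RO(X)$. Regard a winning strategy of Player I as a sequence of finitary operations on $\B$. Let $\Fee$ consist of these operations, the Boolean operations and the Helly operator, with the value $1$ wherever they are undefined. Every closed set $A$ is a regular subalgebra, compare \cite[Lemma 9]{kp}. Indeed, if $b\in\B^+$ had no reduct in $A$, then Player II could defeat the strategy by always answering with an element of $A$ disjoint from $b$.

Apply Lemma \ref{davies} to $\B$. For $\alpha\le\rho$ let $\B_\alpha$ be the subalgebra generated by $\bigcup\{M_\beta:\beta<\alpha\}$. Each $\B_\alpha$ is regular in $\B$ by Lemma \ref{join}, hence regular in $\B_{\alpha+1}$. The chain is continuous, it runs from $\{0,1\}$ to $\B$, and its steps are countably generated. Koppelberg's theorem gives (1).
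\end{proof}

\section{Noetherian linkages}
Let $\sim$ be a reflexive and symmetric relation on a non-empty set $V$. A \textit{clique} is a finite set of pairwise related elements. Let $K(V)$ be the poset of cliques ordered by reverse inclusion. Two cliques are compatible if and only if their union is a clique. Condition (L3) makes sense for any such relation.

\begin{proposition}\label{clique}
If $\sim$ satisfies {\rm(L3)}, then $\RO(K(V))$ is a Cohen algebra.
\end{proposition}
\begin{proof}
For a non-zero $b$ choose a clique $K$ with $[K]\le b$, and put $b^\flat=[K]$. The union of finitely many pairwise compatible cliques is a clique, so this is a Helly operator. By Theorem \ref{cohen}, applied to the Stone space, it remains to find a winning strategy for Player I.

Let $V=\bigcup_nV_n$ witness (L3). For every $n$ and every $Q\subseteq V$ there is a finite $F\subseteq Q$ such that
\begin{itemize}
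\item[$(*)$] each element of $V_n$ which is related to some member of $Q$ is related to some member of $F$.
\end{itemize}
Otherwise we could successively choose $q_j\in Q$ and $p_j\in V_n$ with $p_j\sim q_j$ and $p_j\not\sim q_i$ for $i<j$.

Given numbers $n_1,\ldots,n_k$ and finite sets $F_1,\ldots,F_k\subseteq V$, select, if possible, pairwise related elements $r_i\in V_{n_i}$ such that $r_i$ is related to no member of $F_i$. These selections amount to countably many finitary operations on $V$. We claim that any set $A$ closed under them has the following property:
\begin{itemize}
\item[$(**)$] for every clique $K$ there is a clique $R\subseteq A$ such that each $q\in A$ related to all members of $R$ is related to all members of $K$.
\end{itemize}
Let $K=\{p_1,\ldots,p_k\}$, where $p_i\in V_{n_i}$. Put $Q_i=\{q\in A:q\not\sim p_i\}$, and take a finite $F_i\subseteq Q_i$ satisfying $(*)$ for $n_i$ and $Q_i$. The elements $p_i$ show that the selection is possible for these data. It yields a clique $R=\{r_1,\ldots,r_k\}\subseteq A$. By $(*)$, $r_i$ is related to no member of $Q_i$. This proves $(**)$.

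During the game Player I builds an increasing sequence of countable closed sets, with union $A$. By the usual bookkeeping he plays $[R]$ at some inning for every clique $R\subseteq A$. When the answer to $[R]$ is $b$, he takes a clique $L\supseteq R$ with $[L]\le b$ and includes $L$ in his next closed set. Now let $K$ be any clique. Take $R$ from $(**)$, and the corresponding $b$ and $L$. Then $L\cup K$ is a clique, so $b$ meets $[K]$. Hence the answers of Player II have supremum $1$.
\end{proof}

\begin{lemma}\label{delta}
The compatibility relation on $\Fn(\tau,2)$ satisfies {\rm(L3)}. So does its restriction to any subset.
\end{lemma}
\begin{proof}
Let $V_n$ consist of the functions of size $n$. Suppose that $p_i\in V_n$ and $q_i$ violate (L3). Passing to a subsequence, we may assume that the $p_i$ form a $\Delta$-system with root $r$. The function $q_0$ is compatible with $r\subseteq p_0$. Its domain is disjoint from $\dom(p_j\setminus r)$ for all but finitely many $j$. So $q_0$ is compatible with some $p_j$ with $j>0$, a contradiction.
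\end{proof}

\begin{proposition}\label{nec}
Every skeletally dyadic space has a $\pi$-base with a Noetherian linkage.
\end{proposition}
\begin{proof}
Regard $\B=\RO(X)$ as a complete subalgebra of $\C_\tau$, with $\tau$ infinite. Assume first that $\B$ has the same infinite density $\kappa$ below each non-zero element. The members of a dense subset of $\B$ of size $\kappa$ depend on at most $\kappa$ coordinates altogether. So we may assume that $\tau=\kappa$.

For $c\in\Fn(\kappa,2)$ let $h(c)$ be the least element of $\B$ above $[c]$. If $b\in\B^+$ and $b\le h(c)$, then $b$ meets $[c]$. Hence there is $d\supseteq c$ with $[d]\le b$, and so with $h(d)\le b$. Thus $\{h(d):d\supseteq c\}$ is dense below $h(c)$ and has size $\kappa$. Enumerate $\Fn(\kappa,2)=\{c_\xi:\xi<\kappa\}$, and choose $d_\xi\supseteq c_\xi$ so that the sets $U_\xi=h(d_\xi)$ are pairwise different. They form a $\pi$-base. Put $U_\xi\sim U_\eta$ if $d_\xi$ and $d_\eta$ are compatible.

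Condition (L1) is clear, and (L3) follows from Lemma \ref{delta}. To check (L2), let $U_{\xi_1},\ldots,U_{\xi_k}$ be pairwise related and put $c=d_{\xi_1}\cup\ldots\cup d_{\xi_k}$. Some $b\in\B^+$ below $h(c)$ is contained in a member of $\Wee$. Take $c_\xi\supseteq c$ with $h(c_\xi)\le b$. Then $U_\xi$ is as required.

In general $\B$ is ccc, so it has a countable maximal antichain each member of which is an atom or has uniform infinite density. The corresponding relative algebras embed completely into $\C_\tau$. Apply the first case to the members which are not atoms, and relate each atom to itself only. The union of these relations is a Noetherian linkage.
\end{proof}

\section{Symmetric algebras}
Let $I$ be an uncountable set, and let the group $\Sym(I)$ of its permutations act by automorphisms on a complete algebra $\B$. For a finite $a\subseteq I$ let $G_a$ be the pointwise stabilizer of $a$. Let $\B_a$ be the complete subalgebra of all elements fixed by $G_a$. We call the action \textit{finitary} if some dense set $P\subseteq\B^+$ is a union of countably many orbits and is contained in $\bigcup_a\B_a$. In this section the action is finitary and $\B$ is ccc.

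For $x\in\B_a$ and an injection $s$ from a finite superset of $a$ into $I$, put $sx=gx$, where $g$ is any permutation extending $s$. Then $sx\in\B_{s[a]}$. The least element of $\B_a$ above $y\in\B$ is
$$\pi_a(y)=\bigvee\{gy:g\in G_a\}.$$
An element of $\B_a$ meets $y$ if and only if it meets $\pi_a(y)$. Each orbit in $P$ splits into finitely many $G_a$-orbits. Hence $\{\pi_a(p):p\in P\}$ is a countable dense subset of $\B_a$.

\begin{lemma}\label{amal}
Let $x\in\B_a$, $y\in\B_b$ and $r=a\cap b$. If $\pi_r(x)$ meets $\pi_r(y)$, then $x$ meets $y$.
\end{lemma}
\begin{proof}
Since $x$ meets $\pi_r(y)$, there is $g\in G_r$ with $z=x\wedge gy\neq0$. We have $z\in\B_c$ for $c=a\cup g[b]$. Take injections $s_\xi:c\to I$, $\xi<\omega_1$, which fix $r$ pointwise and have pairwise disjoint images of $c\setminus r$. As $\B$ is ccc, $s_\xi z$ meets $s_\eta z$ for some $\xi\neq\eta$. The map $t$ which equals $s_\xi$ on $a$ and $s_\eta\circ g$ on $b$ is a well defined injection. We get $t(x\wedge y)=s_\xi x\wedge s_\eta(gy)\ge s_\xi z\wedge s_\eta z\neq0$.
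\end{proof}

A \textit{section} of a surjection $u:b\to a$ is a map $s:a\to b$ such that $u\circ s$ is the identity.

\begin{lemma}\label{dupl}
If $u:b\to a$ is a surjection between finite subsets of $I$ and $x\in\B_a^+$, then $\bigwedge\{sx: s\mbox{ is a section of }u\}\neq0$.
\end{lemma}
\begin{proof}
Use induction on $|b|$. The case of a bijection is trivial. Otherwise take $i\neq j$ with $u(i)=u(j)$. The meet $y$ over the sections which omit $j$ is non-zero and belongs to $\B_{b\setminus\{j\}}$. The meet over the sections which omit $i$ is $gy\in\B_{b\setminus\{i\}}$, where $g$ is the transposition of $i$ and $j$. For $r=b\setminus\{i,j\}$ we have $\pi_r(y)=\pi_r(gy)$. So $y\wedge gy\neq0$ by Lemma \ref{amal}. Every section omits $i$ or $j$, which ends the proof.
\end{proof}

\begin{theorem}\label{sym}
Let $I$ be uncountable. Every ccc complete algebra $\B$ with a finitary action of $\Sym(I)$ embeds completely into $\C_{|I|}$.
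\end{theorem}
\begin{proof}
Let $T=\omega\times2^{<\omega}$, where $(k,\sigma)\sqsubseteq(k',\sigma')$ means that $k=k'$ and $\sigma\subseteq\sigma'$. Renaming elements of $I$, assume that $T\subseteq I$. Let $T_n$ be the finite set of all $(k,\sigma)$ with $k<n$ and $\sigma$ of length $n$. For $m\ge n$, call $s:T_n\to T_m$ a \textit{lift} if $t\sqsubseteq s(t)$ for all $t$. Let $T_m^n$ be the set of all $(k,\sigma)\in T_m$ with $k<n$. The lifts are the sections of the restriction map $t\mapsto t|n$ from $T^n_m$ onto $T_n$.

Let $Q$ consist of all pairs $(n,x)$ with $x\in\B_{T_n}^+$. Put $(m,y)\le(n,x)$ if $m\ge n$ and $y\le sx$ for every lift $s:T_n\to T_m$. This relation is transitive, since a lift factors into two lifts through any intermediate level. The poset $Q$ has a countable dense subset. Let $\Phi$ be the set of finite partial functions from $I$ to $T$. Put $\psi\le\varphi$ if $\dom\varphi\subseteq\dom\psi$ and $\varphi(i)\sqsubseteq\psi(i)$ for $i\in\dom\varphi$. This is the finite support product of $|I|$ countable atomless posets. Therefore $\RO(Q\times\Phi)\cong\C_{|I|}$.

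Let $H$ be the set of all $(n,x,\varphi)\in Q\times\Phi$ such that $\varphi$ is an injection into $T_n$. This set is dense. Indeed, for large $m$ the values of any $\varphi\in\Phi$ extend to distinct members of $T_m$, and Lemma \ref{dupl} gives $(m,y)\le(n,x)$. For $(n,x,\varphi)\in H$ put
$$h(n,x,\varphi)=\varphi^{-1}\pi_{\ran\varphi}(x)\in\B_{\dom\varphi}^+.$$
We check the assumptions of Lemma \ref{proj}. Fix $(n,x,\varphi)\in H$, and write $a=\dom\varphi$ and $v=h(n,x,\varphi)$. Thus $x\le\pi_{\varphi[a]}(x)=\varphi v$.

Suppose that $(m,y,\psi)\in H$ lies below $(n,x,\varphi)$. There is a lift $s$ with $s\circ\varphi=\psi|a$. We get $y\le sx\le s\varphi v=\psi v\in\B_{\ran\psi}$. Hence $\pi_{\ran\psi}(y)\le\psi v$, that is, $h(m,y,\psi)\le v$. So $h$ preserves the order.

Now let $p\in P$ and $p\le v$. Take a finite $c\supseteq a$ with $p\in\B_c$. Put $m=n+|c|$ and fix a lift $s_0:T_n\to T_m$. Choose an injection $\psi:c\to T_m$ such that $\psi|a=s_0\circ\varphi$ and the set $d=\psi[c\setminus a]$ is disjoint from $T_m^n$. Then $s_0[T_n]\cap\psi[c]=\psi[a]$ and
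$$\pi_{\psi[a]}(s_0x)=s_0\pi_{\varphi[a]}(x)=\psi v\ge\psi p.$$
By Lemma \ref{amal}, the element $z=s_0x\wedge\psi p$ of $\B_{s_0[T_n]\cup d}$ is non-zero. Define $u:T_m^n\cup d\to s_0[T_n]\cup d$ by $u(t)=s_0(t|n)$ for $t\in T^n_m$ and $u(t)=t$ for $t\in d$. Let $y\neq0$ be the meet given by Lemma \ref{dupl} for $u$ and $z$. The inclusion map is a section of $u$, so $y\le z\le\psi p$. For any lift $s:T_n\to T_m$, the map $s\circ s_0^{-1}$ extended by the identity on $d$ is a section of $u$, so $y\le sx$. Thus $(m,y,\psi)\le(n,x,\varphi)$ and $h(m,y,\psi)\le p$.

Applied to $(0,1,\emptyset)\in H$, the last argument also shows that $h$ has dense range. By Lemma \ref{proj}, $\B$ embeds completely into $\RO(H)\cong\C_{|I|}$.
\end{proof}

Note that $h(n,x,\varphi\circ g^{-1})=gh(n,x,\varphi)$ for $g\in\Sym(I)$. So the embedding is equivariant for the action which permutes the factors of $\Phi$ and fixes $Q$. In this sense Theorem \ref{sym} is a Baire category counterpart of the de Finetti and Aldous--Hoover representations of exchangeable random variables.

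\section{Characterization of skeletally dyadic spaces}
We can now put the pieces together.

\begin{theorem}\label{main}
For a compact space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is a skeletal image of the absolute of a Cantor cube;
\item $\RO(X)$ embeds completely into some $\C_\tau$;
\item some $\pi$-base of $X$ carries a Noetherian linkage;
\item $X$ is a skeletal image of the absolute of an I-favorable supercompact space;
\item $\RO(X)$ embeds completely into a ccc complete algebra with a finitary action of $\Sym(I)$, for some uncountable $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (1) and (2) was recalled in Section 2. These conditions imply (4) and (5), as witnessed by $D^\tau$ with $\tau$ uncountable and by the permutations of its coordinates. Condition (4) implies (2) by Theorem \ref{cohen}, and (5) implies (2) by Theorem \ref{sym}. Proposition \ref{nec} says that (1) implies (3).

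Assume (3), and let $\sim$ be a Noetherian linkage on $\Pee$. Every clique $K=\{U_1,\ldots,U_k\}$ has non-empty intersection. Otherwise the sets $X\setminus\cl U_i$ have dense union. Then (L2) gives a set which is related to every $U_i$ and is disjoint from one of them, contrary to (L1).

So we may define $h:K(\Pee)\to\RO(X)^+$ by $h(K)=\Int\cl\bigcap K$, where $h(\emptyset)=X$. This map preserves the order and has dense range. Let $K$ be a clique and let $\Wee$ be a maximal antichain in $\RO(X)$. By (L2) there is a clique $K\cup\{U\}$ whose image lies below a member of $\Wee$. By Lemma \ref{proj}, $\RO(X)$ embeds completely into $\RO(K(\Pee))$. The latter algebra is Cohen by Proposition \ref{clique}, and (2) follows.
\end{proof}

Applied to Stone spaces, Theorem \ref{main} describes all complete subalgebras of the algebras $\C_\tau$. The next corollary covers every normal functor in the sense of \cite{s81}. Examples are the probability measure functor and the hyperspace functor, although $\exp D^{\omega_2}$ is not dyadic \cite{sh76}.

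\begin{corollary}\label{functor}
Let $F$ be a covariant functor on compact spaces which preserves metrizability and limits of inverse systems. Then $F(M^I)$ is skeletally dyadic for every compact metrizable $M$ and every set $I$.
\end{corollary}
\begin{proof}
For countable $I$ the algebra $\RO(F(M^I))$ has a countable dense subset, so it is Cohen. Let $I$ be uncountable. For $1\le k<\omega$ and an injection $s:k\to I$, define $p_s:M^I\to M^k$ by $p_s(y)=y\circ s$. Put $W(s,U)=F(p_s)^{-1}(U)$, where $U$ runs over a countable base of non-empty open subsets of $F(M^k)$. These sets form a base for $F(M^I)$, because $F$ preserves limits. The homeomorphism induced by $g\in\Sym(I)$ maps $W(s,U)$ onto $W(g\circ s,U)$. Hence the action on $\RO(F(M^I))$ is finitary.

By the $\Delta$-system lemma, any uncountable family of basic sets has two members $W(s,U)$ and $W(t,U)$, with the same $k$ and $U$, such that $s(i)=t(j)$ implies $i=j$. Take $u:I\to k$ such that $u\circ s$ and $u\circ t$ are the identity. Define $\delta:M^k\to M^I$ by $\delta(x)=x\circ u$. Then $p_s\circ\delta$ and $p_t\circ\delta$ are the identity, so $F(\delta)[U]\subseteq W(s,U)\cap W(t,U)$. Thus $F(M^I)$ is ccc, and Theorem \ref{sym} applies.
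\end{proof}

\begin{corollary}\label{fraisse}
Let $\Kee$ be an isomorphism-closed class of finite relational structures with countably many isomorphism types, and let $I$ be uncountable. If the forcing by members of $\Kee$ with universes contained in $I$ is ccc, then its completion embeds completely into $\C_{|I|}$. \hfill$\Box$
\end{corollary}

The chain condition holds for Fra\"{\i}ss\'e classes with strong amalgamation, see \cite{kos}. For triangle-free graphs and $|I|\ge\aleph_2$, M. Golshani \cite{gol} showed that this forcing is not Cohen. So it is another witness for the theorem of Koppelberg and Shelah.

The first of our two examples shows that (L2) cannot be restricted to $k\le2$. It also gives an openly generated version of \cite[Theorem 5.2]{bjz}.

\begin{proposition}\label{triples}
There is a zero-dimensional openly generated space $X$ of weight $\aleph_2$ which is not skeletally dyadic. It has a base on which the relation $U\cap V\neq\emptyset$ satisfies {\rm(L1)}, {\rm(L3)}, and {\rm(L2)} for $k\le2$.
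\end{proposition}
\begin{proof}
Let $S$ be the set of ordinals $\zeta<\omega_2$ of cofinality $\omega$. For each $\zeta\in S$ fix an increasing sequence $(\zeta_n)$ cofinal in $\zeta$. Fix $R\subseteq2^\omega$ of size $\aleph_1$. Put $V=(S\times R)\cup(\omega_2\times[R]^2)$, and call the first coordinate of a point of $V$ its \textit{level}. A \textit{triple} is a set
$$\{(\zeta,\xi),(\zeta,\eta),(\zeta_n,\{\xi,\eta\})\},$$
where $\zeta\in S$, the points $\xi,\eta\in R$ are different, and $n$ is least with $\xi(n)\neq\eta(n)$. Two points of $V$ lie in at most one triple. Let $X\subseteq D^V$ be the closed subspace of all subsets of $V$ which contain no triple.

The space $X$ has a base consisting of the sets
$$O(F,F')=\{x\in X:F\subseteq x\mbox{ and }F'\cap x=\emptyset\},$$
where $F$ and $F'$ are finite and disjoint, and $F'$ contains the third point of each triple with two points in $F$. Two such sets intersect exactly when $F_1\cup F_2$ is disjoint from $F_1'\cup F_2'$, since $F_1\cup F_2$ then contains no triple. So (L3) holds by Lemma \ref{delta}. The other two conditions are obvious.

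Suppose that $A\subseteq V$ contains every triple which has two points in $A$. The map $x\mapsto x\cap A$ sends $O(F,F')$ onto the set of all $y\in X$ with $F\cap A\subseteq y\subseteq A\setminus F'$. Indeed, for such $y$ a triple contained in $y\cup F$ cannot have two points in $F$. So it would lie in $A$, and hence in $y$. Thus the map is open onto its image. Countable sets $A$ of this kind yield a $\sigma$-complete inverse system with limit $X$. Therefore $X$ is openly generated.

Suppose that $\RO(X)$ is a complete subalgebra of $\C_\tau$. For $v\in V$ put $e_v=\{x\in X:v\in x\}$, and fix a countable set of coordinates in $\tau$ on which $e_v$ depends. Let $J_\alpha$ be the union of these sets over all $v$ of level less than $\alpha$. Then $|J_\alpha|\le\aleph_1$ for $\alpha<\omega_2$. For $c\in\Fn(\tau,2)$ choose a basic set $O(F_c,F'_c)$ inside the least element of $\RO(X)$ above $[c]$. If $[c]\wedge e_v=0$, then $O(F_c,F_c')\cap e_v=\emptyset$, and so $v\in F_c'$. Let $g(\alpha)<\omega_2$ exceed the levels of all points of all sets $F_c'$ with $\dom c\subseteq J_\alpha$. Take $\zeta\in S$ closed under $g$.

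For $\xi\in R$ choose $c_\xi$ with $[c_\xi]\le e_{(\zeta,\xi)}$. There are $n$ and an uncountable $R'\subseteq R$ such that the functions $c_\xi$, $\xi\in R'$, are pairwise compatible and satisfy $J_\zeta\cap\dom c_\xi\subseteq J_{\zeta_n}$. Take $m$ with $\zeta_m\ge g(\zeta_n)$, and different $\xi,\eta\in R'$ with $\xi|m=\eta|m$. Let $v$ be the third point of the triple containing $(\zeta,\xi)$ and $(\zeta,\eta)$. Its level lies in $[\zeta_m,\zeta)$. We have $[c_\xi\cup c_\eta]\wedge e_v=0$, and $e_v$ depends only on coordinates from $J_\zeta$. Hence $[c]\wedge e_v=0$ for $c=(c_\xi\cup c_\eta)|J_\zeta$. So $v\in F_c'$ and $\dom c\subseteq J_{\zeta_n}$. Then the level of $v$ is less than $g(\zeta_n)$, a contradiction.
\end{proof}

The second example explains why condition (3) of Theorem \ref{main} asks for an additional object. Let $Z(\kappa)$ be Zapletal's poset from \cite[Section 1]{zap}. It consists of the pairs $(n,p)$ with $p\in\Fn(\kappa,\omega^n)$. Here $(m,q)\le(n,p)$ if $m\ge n$, $\dom q\supseteq\dom p$, $q(\alpha)\supseteq p(\alpha)$ for $\alpha\in\dom p$, and $q(\alpha)(k)\le q(\beta)(k)$ whenever $n\le k<m$ and $\alpha<\beta$ are in $\dom p$.

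\begin{proposition}\label{chain}
Let $\kappa$ be infinite. If there is a sequence $\{g_\alpha:\alpha<\kappa\}\subseteq\omega^\omega$ such that $\alpha<\beta$ implies $g_\alpha(l)<g_\beta(l)$ for almost all $l$, then $\RO(Z(\kappa))$ embeds completely into $\C_\kappa$.
\end{proposition}
\begin{proof}
Let $Q$ be the countable poset of non-empty sequences $q=(l_k,\theta_k)_{k<n}$, ordered by extension, where $l_0<\ldots<l_{n-1}<\omega$ and each $\theta_k:\omega\to\omega$ is non-decreasing and eventually constant. The completion of $Q\times\Fn(\kappa,\omega^{<\omega})$ is $\C_\kappa$. Consider the dense set $H$ of pairs $(q,\varphi)$ such that each $\varphi(\alpha)$ has length at most $n$, and $g_\alpha(l)<g_\beta(l)$ for $l\ge l_{n-1}$ and $\alpha<\beta$ in $\dom\varphi$. Put $h(q,\varphi)=(n,p)$, where $\dom p=\dom\varphi$ and $p(\alpha)$ extends $\varphi(\alpha)$ by the values $p(\alpha)(k)=\theta_k(g_\alpha(l_k))$. The map $h:H\to Z(\kappa)$ preserves the order.

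Let $(m,p')\le h(q,\varphi)$. For $n\le k<m$ we can choose $(l_k,\theta_k)$ so that $\theta_k(g_\alpha(l_k))=p'(\alpha)(k)$ for all $\alpha\in\dom\varphi$. Extend $\varphi$ by $\varphi(\alpha)=p'(\alpha)$ for the remaining $\alpha\in\dom p'$. Add a last term $(l_m,\theta_m)$ with $l_m$ large enough and $\theta_m=0$. We obtain an extension of $(q,\varphi)$ in $H$ whose image lies below $(m,p')$. The last two steps, with $\varphi=p'$, also show that $h$ has dense range. Now apply Lemma \ref{proj}.
\end{proof}

Zapletal proved that $\RO(Z(\mathfrak c^+))$ embeds completely into no $\C_\tau$, see \cite[Theorem 1]{zap}. Hence, under the Continuum Hypothesis, the Stone space of $\RO(Z(\omega_2))$ has no Noetherian linkage. In a ccc extension satisfying Martin's Axiom and $\mathfrak c>\aleph_1$, the poset $Z(\omega_2)$ is unchanged. There the Stone space of its completion has such a linkage, by Proposition \ref{chain} and Theorem \ref{main}.

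\end{document}
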